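\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mv}{\mathrm{mv}}
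\newcommand{\intr}{\mathrm{intr}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\QAlg}{QAlg}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\GL}{GL}

\title[Stabilizer reduction via initial algebras]{Stabilizer reduction for derived stacks via initial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hekking, Rydh and Savvas showed that a derived Artin stack over $\CC$ whose truncation has a good moduli space admits a canonical stabilizer reduction by derived Kirwan blow-ups, and that this enhances the intrinsic stabilizer reduction of Kiem, Li and Savvas.

We give a short proof based on two universal properties. The center of each blow-up is the spectrum of the initial algebra with no moving part. Its Rees algebra is the initial graded algebra in which moving functions are uniquely divisible by the exceptional parameter. The first property replaces the use of loop stacks and derived group schemes. The second passes to $\pi_0$ and replaces all computations with differential graded models.
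\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{A short history}
Kirwan \cite{Kirwan} turned a smooth GIT quotient stack into a Deligne--Mumford stack by repeating one operation: blow up the locus where the stabilizer is largest, then discard the unstable points. These points were described geometrically by Kirwan and Reichstein \cite{Reichstein}.

There are two extensions to singular stacks with a good moduli space in the sense of Alper \cite{Alper}. Edidin and Rydh \cite{ER} use the ordinary blow-up. Kiem, Li and Savvas \cite{KL,KLS,Sav} use the larger \emph{intrinsic blow-up}, which is given by equations in the blow-up of a smooth ambient space. Hekking, Rydh and Savvas \cite{HRS} carried out Kirwan's procedure for derived stacks and proved that its truncation is the second of these extensions. The later papers \cite{AHPS,HKR} refer to \cite{HRS} for this theorem, and we know of no other proof.

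\subsection*{Statement of results}
We reprove the main theorem of \cite{HRS}, which has two parts. Let $X$ be a derived Artin stack with a good moduli space $q\colon X_\cl\to Y$, and let $d$ be the largest dimension of a stabilizer of $X$. The first part provides the center.

\begin{theorem*}[Theorem~\ref{thm:max}]
Suppose that $X_\cl$ is Noetherian. Up to contractible choice, there is exactly one closed immersion $X^{\max}\to X$ that pulls back to the derived fixed locus $[U^{G^0}/G]$ along every strongly \'etale morphism $[U/G]\to X$ with $U$ affine and $G$ reductive of dimension $d$. Its truncation is the locus of maximal stabilizers defined by Edidin and Rydh.
\end{theorem*}

The second part concerns the derived blow-up $X^\intr\coloneqq\Bl_{X^{\max}}X$.

\begin{theorem*}[Theorem~\ref{thm:kirwan}, Corollary~\ref{cor:reduction}]
Suppose that $X$ is quasi-compact and locally of finite presentation, and that $d>0$. The semistable locus $\widehat X\subseteq X^\intr$ has the following properties.
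\begin{enumerate}
\item It is quasi-compact and locally of finite presentation, and $\widehat X_\cl$ has a good moduli space which is proper over $Y$.
\item Its stabilizers have dimension less than $d$.
\item Its formation commutes with affine, strongly \'etale base change.
\item The map $\widehat X\to X$ is invertible over the stable locus.
\item The stacks $X^\intr$ and $\widehat X$ truncate to the intrinsic blow-up and the Kirwan blow-up of $X_\cl$.
\end{enumerate}
Iteration gives a canonical derived Deligne--Mumford stack $\widetilde X\to X$ whose truncation is the intrinsic stabilizer reduction of $X_\cl$.
\end{theorem*}

We also recover the facts that the construction preserves quasi-smoothness and agrees with Kirwan's for smooth stacks (Theorem~\ref{thm:qs}). The applications in \cite{HRS} to $(-1)$-shifted symplectic stacks and to enumerative invariants are not treated here.

\subsection*{The method and its relation to earlier work}
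The statements, and the plan of blowing up a derived $X^{\max}$, are due to \cite{HRS}. Their proof has two substantial steps, and we replace both.

The first step is to glue the derived fixed loci of the charts $[U/G]$. Derived closed immersions are not monomorphisms, so this requires coherence data. In \cite[\S4]{HRS} the data come from a moduli problem for smooth subgroups of the derived loop stack, which is compared with the fixed locus through twisted forms and their classifying stacks. We use instead that, by reductivity, triviality of a $G^0$-action on an algebra is a \emph{property} of its homotopy groups. The fixed locus is given by the initial algebra with this property, and initial objects glue with no further data.

The second step is to compute the truncation of the blow-up. In \cite[\S5]{HRS} this uses equivariant standard forms, auxiliary derived schemes and a formula for the Rees algebra of a composite. We observe that the extended Rees algebra of the fixed locus is initial among the equivariant graded $\sO_U[s]$-algebras $Q$ for which the map on moving parts
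\[
s\colon Q_1^\mv\longrightarrow Q_0^\mv
\]
is invertible. This condition is preserved by $\pi_0$, and the equations of Kiem and Li solve the resulting problem about ordinary rings. The condition resembles the universal property of a dilatation \cite{MRR}, except that $s$ may be a zero divisor.

We then prove (1)--(4) directly, whereas \cite{HRS} relies on the classical theorem of \cite{Sav}. For this we use the saturated Proj of \cite{ER}, as \cite{HRS} does, and a weight argument that goes back to \cite{Kirwan}.

Apart from standard foundations, our inputs are the classical slice theorem and the general theory of derived blow-ups. Both are inputs of \cite{HRS} too, and we use no result of that paper. From \cite{ER,KL,KLS,Sav} we need only the constructions of the classical objects that occur in the statements.

\subsection*{Layout of the paper}
The inputs are stated in \S\ref{sec:background}. In \S\ref{sec:equivariant} we prove two lemmas on fixed algebras, and in \S\ref{sec:max} we deduce the existence of $X^{\max}$. The comparison with intrinsic blow-ups is in \S\ref{sec:intrinsic}, and the reduction procedure is in \S\ref{sec:reduction}. Smooth and quasi-smooth stacks are treated in \S\ref{sec:qs}.

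\subsection*{Notation and conventions}
The ground field is $\CC$. As in \cite{HRS}, Artin stacks are $1$-algebraic, and all stacks and good moduli spaces have affine diagonal. Algebras are commutative and connective, indexing is homological, and $\QAlg(X)$ is the $\infty$-category of quasi-coherent $\sO_X$-algebras. A reductive group $G$ may be disconnected. It has identity component $G^0$ and Lie algebra $\fg$.

Suppose that $X'_\cl$ and $X_\cl$ have good moduli spaces $Y'$ and $Y$. An \'etale morphism $X'\to X$ is \emph{strongly \'etale} if $X'_\cl\simeq X_\cl\times_YY'$. If moreover $X'=[U/G]$ with $U$ affine and $G$ reductive, then $Y'$ is affine, so $X'\to X$ is an affine morphism.

\section{Recollections on derived blow-ups and slices}\label{sec:background}

This section lists the results that we take from the literature and puts the slice theorem in the form we need.

\subsection{Derived stacks and good moduli spaces}
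We use the following standard facts \cite{HA,HAG}. The functor $\QAlg(-)$ satisfies smooth descent. A morphism of derived Artin stacks is affine if its truncation is, and truncation identifies affine \'etale stacks over $X$ with those over $X_\cl$. An algebra $A$ is locally of finite presentation, meaning that $\Map(A,-)$ preserves filtered colimits, if and only if $\pi_0A$ is finitely generated and $\BL_A$ is perfect \cite[Thm.~7.4.3.18]{HA}. Such an algebra is smooth, and in particular discrete, if $\BL_A$ is projective. It is quasi-smooth if $\BL_A$ has Tor-amplitude in $[0,1]$.

Let $q\colon W\to Y$ be a good moduli space of a classical stack. Then $q$ is closed, and $q_*$ is exact and commutes with any base change on $Y$. For a discrete quasi-coherent algebra $\sA$ on $W$, the stack $\Spec_W\sA$ has good moduli space $\Spec_Yq_*\sA$. See \cite[\S4]{Alper}.

\subsection{Derived Rees algebras}
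Write $\bA^1=\Spec\CC[s]$, with $s$ of degree $-1$, and put $t=s^{-1}$. For a $\CC[s]$-algebra $Q$, the notation $Q/s$ always means the \emph{derived} quotient. If $Q$ is $\ZZ$-graded, the module underlying $(Q/s)_0$ is thus the cofiber of $s\colon Q_1\to Q_0$.

Let $Z\to X$ be a closed immersion of derived Artin stacks. Its deformation space $D_{Z/X}$ is the $\Gm$-equivariant stack over $X\times\bA^1$ defined by
\begin{equation}\label{eq:D}
D_{Z/X}(T)=\Map_X(T\times_{\bA^1}\{0\},Z).
\end{equation}
The following facts are from \cite{Hekking,HKR}, which build on \cite{KR}.

\begin{theorem}\label{thm:rees}
The stack $D_{Z/X}$ is the spectrum of a graded $\sO_X[s]$-algebra $\sR=\sR_{Z/X}$, the \emph{extended Rees algebra}, whose formation commutes with base change on $X$.
\begin{enumerate}
\item For graded $\sO_X[s]$-algebras $\sQ$, the equivariant form of \eqref{eq:D} reads
\[
\Map(\sR,\sQ)\simeq\Map_{\QAlg(X)}(\sO_Z,(\sQ/s)_0).
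\]
\item We have $\sR[t]\simeq\sO_X[s,t]$ and $\sR/s\simeq\LSym_{\sO_Z}(\BL_{Z/X}[-1])$, with $\BL_{Z/X}[-1]$ in degree $1$. In particular $(\sR/s)_0\simeq\sO_Z$.
\item For a regular immersion of classical schemes with ideal $J$, the algebra $\sR$ is the discrete subalgebra $\sO_X[s,Jt]$ of $\sO_X[s,t]$.
\end{enumerate}
\end{theorem}

The derived blow-up is $\Bl_ZX=\Proj\sR_{\geq0}$. It is an open substack of $[D_{Z/X}/\Gm]$, its truncation is $\Proj\pi_0\sR_{\geq0}$, and it maps isomorphically to $X$ away from $Z$.

\subsection{Charts}
The classical slice theorem is due to Alper, Hall and Rydh.

\begin{theorem}\label{thm:slice}
Let $q\colon W\to Y$ be a good moduli space of a classical Noetherian stack.
\begin{enumerate}
\item If $W$ is of finite type over $\CC$ and $x$ is a closed point, then its stabilizer $G_x$ is reductive, and over an \'etale neighbourhood of $q(x)$ the map $q$ has the form $[U/G_x]\to U\git G_x$ with $U$ affine \cite[Thm.~4.12]{AHR}.
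\item In general, $q$ is of finite type \cite[Thm.~A.1]{AHR}, and \'etale locally on $Y$ it has the form $[U/\GL_n]\to U\git\GL_n$ with $U$ affine \cite[Thm.~6.1]{AHR2}.
\end{enumerate}
\end{theorem}

\begin{definition}
A \emph{$d$-chart} of a derived Artin stack $X$ is an affine \'etale morphism $W\to X$ such that $W$ can be written as $[U/G]$, with $U$ an affine derived scheme and $G$ reductive of dimension $d$. The presentation is not part of the data.
\end{definition}

\begin{proposition}\label{prop:charts}
If $X_\cl$ is Noetherian, has a good moduli space, and has stabilizers of dimension at most $d$, then $X$ is covered by strongly \'etale $d$-charts.
\end{proposition}

\begin{proof}
Let $X$ first be classical. If it is of finite type, apply Theorem~\ref{thm:slice}(1) and write $[U/G_x]=[(U\times T)/(G_x\times T)]$ for a torus $T$ of dimension $d-\dim G_x$.

If $X$ is only Noetherian, then by Theorem~\ref{thm:slice}(2) and finite presentation we may assume that $Y$ is affine and $X=X_0\times_{Y_0}Y$, where $X_0=[U_0/\GL_n]$ and $U_0$, $Y_0$ are affine of finite type. Invariants commute with base change, so we may take $Y_0=U_0\git\GL_n$. The points of $X_0$ with stabilizer of dimension greater than $d$ have closed image in $Y_0$, and $Y$ maps to the complement of that image. Take charts of $X_0$ over this complement and pull them back.

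For derived $X$ we follow \cite[Lem.~4.2.5]{HL}. A chart $[U/G]$ of $X_\cl$ lifts to an affine \'etale morphism $W\to X$. Since $\BL_{BG}=\fg^\vee[-1]$, the obstructions to extending $W_\cl\to BG$ along the Postnikov tower of $W$ lie in the groups $H^{n+2}([U/G],\fg\otimes\pi_n\sO_W)$, which vanish by reductivity. As $BG$ is nilcomplete, we obtain a map $W\to BG$. It is affine because its truncation is.
\end{proof}

\section{Equivariant derived algebra}\label{sec:equivariant}

Here we describe the derived fixed locus by an initial algebra. We then check that the condition imposed on this algebra depends only on the quotient stack and on $\dim G$.

\subsection{Fixed loci}
Let $G$ be reductive, put $\Gamma=G/G^0$, and let $p\colon BG\to B\Gamma$ be the projection. By complete reducibility, each $M\in\QCoh(BG)$ splits functorially as
\[
M=M^\fix\oplus M^\mv,
\]
where $M^\fix$ is the sum of the isotypic components on which $G^0$ acts trivially, and $M^\mv$ is the sum of the others. The splitting commutes with cofibers and with homotopy groups. A tensor product $M^\fix\otimes N^\mv$ has no fixed part.

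We call an equivariant module or algebra \emph{fixed} if its moving part is zero, that is, if $G^0$ acts trivially on its homotopy groups. The symmetric monoidal functor $p^*$ identifies $\QCoh(B\Gamma)$ with the fixed objects, which form a direct factor of $\QCoh(BG)$.

Let $G$ act on an affine derived scheme $U=\Spec A$. The \emph{derived fixed locus} $U^{G^0}$, with its residual action, is defined by letting $[U^{G^0}/\Gamma]$ be the Weil restriction of $[U/G]$ along $p$. Its points over $T\to B\Gamma$ are thus the maps $T\times_{B\Gamma}BG\to[U/G]$ over $BG$. Part (2) of the next lemma is known; compare \cite[App.~A]{AKLPR} and \cite[\S3]{HRS}.

\begin{lemma}\label{lem:fixed}
There is an initial fixed $G$-equivariant $A$-algebra $B$, and $\Spec B\simeq U^{G^0}$ equivariantly over $U$. Moreover:
\begin{enumerate}
\item $\pi_0B$ is the quotient of $\pi_0A$ by the ideal generated by $(\pi_0A)^\mv$. In other words, $U^{G^0}$ truncates to the classical fixed locus.
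\item The map $B\otimes_A\BL_A\to\BL_B$ is the projection onto the fixed part.
\item If $U$ is locally of finite presentation, quasi-smooth or smooth, then so is $U^{G^0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $p^*\colon\QAlg(B\Gamma)\to\QAlg(BG)$ is fully faithful, with image the fixed algebras. It preserves limits and filtered colimits, as these are computed on connective modules. It therefore has a left adjoint. Let $A\to B$ be the unit. Then $\Map(B,C)\simeq\Map(A,C)$ for all fixed $C$, which says that $B$ is the initial fixed $A$-algebra. An affine scheme over $B\Gamma$ has the form $[\Spec C/\Gamma]$, so the same equivalence says that $[\Spec B/\Gamma]$ is the Weil restriction.

The two algebras in (1) are both initial among discrete fixed $A$-algebras. For (2), note that $\BL_B$ is fixed, since $G$ acts on $B$ through $\Gamma$. Let $N$ be a fixed connective $B$-module. Applying the universal property to the trivial square-zero extension $B\oplus N$ gives
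\[
\Map(\BL_B,N)\simeq\Map(B\otimes_A\BL_A,N)\simeq\Map((B\otimes_A\BL_A)^\fix,N),
\]
and (2) follows. Finally, (3) follows from (1) and (2), because perfectness and bounds on Tor-amplitude pass to direct summands.
\end{proof}

\subsection{Change of charts}
Modules on $[U/G]$ are equivariant $A$-modules, so we may ask whether they are fixed.

\begin{lemma}\label{lem:change}
Let $f\colon[U'/G']\to[U/G]$ be affine and \'etale, where $U$, $U'$ are affine and $G$, $G'$ are reductive of the same dimension. Then $f^*$ and $f_*$ preserve fixed modules. In particular, being fixed does not depend on the presentation of a $d$-chart.
\end{lemma}

\begin{proof}
We begin with $f^*$. As $f$ is flat, we may pass to homotopy groups, and assume that $U=\Spec A$ and $U'$ are classical and that the fixed module $M$ is discrete. We have $A^\mv M\subseteq M^\mv=0$. After base change to $A/(A^\mv)$, we may thus assume that $G^0$ acts trivially on $U$.

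The scheme $P=U\times_{[U/G]}U'=\Spec C$ has commuting free actions of $G$ and $G'$. We have $P/G=U'$, and $P/G'\to U$ is \'etale. The latter fact shows that the action of $G'$ gives an isomorphism $\fg'\otimes C\to\Der_A(C)$. The Lie algebra $\fg$ kills $A$, so there is also a map $\fg\otimes C\to\Der_A(C)$. It is injective at every point because $G$ acts freely. The ranks agree, so it too is an isomorphism.

Both $\fg$ and $\fg'$ act on $C\otimes_AM$ through the first factor, and we have just seen that they span the same $C$-module of operators. Hence $f^*M=(C\otimes_AM)^G$, which is killed by $\fg$, is killed by $\fg'$. So $f^*M$ is fixed.

The case where $f$ is invertible gives independence of the presentation. To treat $f_*$ we may therefore present the source as $[U''/G]$, with $U''=U\times_{[U/G]}[U'/G']$. Then $f_*$ is restriction of scalars, which leaves the underlying representation of $G$ unchanged.
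\end{proof}

\section{The derived locus of maximal stabilizers}\label{sec:max}

We now glue the fixed loci. Let $X$ be any derived Artin stack covered by $d$-charts. Call an $\sO_X$-algebra \emph{fixed} if its restriction to every $d$-chart is fixed, and write $\QAlg^\fix(X)\subseteq\QAlg(X)$ for the full subcategory of such algebras. By Lemma~\ref{lem:change}, this agrees with the earlier notion when $X$ is itself a $d$-chart.

\begin{proposition}\label{prop:initial}
The $\infty$-category $\QAlg^\fix(X)$ has an initial object. A fixed algebra is initial if and only if its restriction to every $d$-chart $W$ is initial in $\QAlg^\fix(W)$.
\end{proposition}

\begin{proof}
A stack which is affine and \'etale over a $d$-chart is again a $d$-chart. So the $d$-charts form a covering sieve in the site of affine \'etale stacks over $X$, and descent gives
\[
\QAlg^\fix(X)\simeq\lim\nolimits_W\QAlg^\fix(W).
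\]
Each term has an initial object by Lemma~\ref{lem:fixed}. By Lemma~\ref{lem:change}, each transition functor $f^*$ is well defined and has a right adjoint $f_*$, so it preserves initial objects. The initial objects therefore form a subdiagram of contractible spaces, and this subdiagram has a contractible limit. A point of that limit is initial in $\QAlg^\fix(X)$, since mapping spaces in a limit are limits of mapping spaces. Any other initial object is equivalent to it.
\end{proof}

\begin{definition}
Let $X^d\to X$ be the spectrum of the initial fixed algebra. If $d$ is the largest dimension of a stabilizer of $X$, we write $X^{\max}\coloneqq X^d$.
\end{definition}

If $X'\to X$ is affine and \'etale, then the $d$-charts of $X'$ cover $X'$ and are $d$-charts of $X$. Proposition~\ref{prop:initial} thus gives
\begin{equation}\label{eq:basechange}
(X')^d\simeq X^d\times_XX'.
\end{equation}

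Suppose that $X_\cl$ is Noetherian and has a good moduli space. Edidin and Rydh define a closed substack of $X_\cl$ supported on the points with largest stabilizer. Its preimage in each strongly \'etale $d$-chart $[U_\cl/G]$ is given by the classical fixed locus of $G^0$; see \cite[Prop.~C.5]{ER} and the discussion after it.

\begin{theorem}\label{thm:max}
Let $X$ be a derived Artin stack such that $X_\cl$ is Noetherian and has a good moduli space, and let $d$ be the largest dimension of a stabilizer. Then $X^{\max}\to X$ is a closed immersion. For every $d$-chart $[U/G]\to X$ with $\dim G=d$, there is a Cartesian square
\[
\begin{tikzcd}
{[U^{G^0}/G]} \arrow[r] \arrow[d] & {[U/G]} \arrow[d] \\
X^{\max} \arrow[r] & X.
\end{tikzcd}
\]
The existence of these squares for the strongly \'etale $d$-charts determines $X^{\max}\to X$ up to contractible choice. The truncation of $X^{\max}$ is the substack defined by Edidin and Rydh.
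\end{theorem}

\begin{proof}
The stack $X^{\max}$ is defined, by Proposition~\ref{prop:charts}. The squares come from \eqref{eq:basechange} and Lemma~\ref{lem:fixed}. By Lemma~\ref{lem:fixed}(1), the map $X^{\max}\to X$ is a closed immersion, and its truncation agrees with the classical substack on an \'etale cover, hence everywhere.

Suppose that a closed immersion $Z\to X$ has such squares for the strongly \'etale charts. These charts cover $X$, and the triviality of a $G^0$-action can be checked after an equivariant \'etale cover. So $\sO_Z$ is fixed, by Lemma~\ref{lem:change}. The unique map $\sO_{X^{\max}}\to\sO_Z$ restricts on each of these charts to a map between initial objects, so it is an equivalence. Thus $\sO_Z$ is initial, and the space of initial objects is contractible.
\end{proof}

\section{Intrinsic blow-ups as truncations of derived blow-ups}\label{sec:intrinsic}

In this section we show that the intrinsic blow-up and the truncated derived blow-up are defined by algebras with the same universal property.

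\subsection{Review of intrinsic blow-ups}\label{subsec:review}
Let $G$ be reductive and let $U$ be a classical affine $G$-scheme of finite type. Choose an equivariant closed immersion into a smooth affine $G$-scheme $V$, with ideal $I$ in the coordinate ring $\sO_V$. Let $J=(\sO_V^\mv)$ be the ideal of $V^{G^0}$, so that $I^\mv\subseteq J$. Define ordinary graded rings
\begin{equation}\label{eq:RUV}
S=\sO_V[s,Jt],\qquad R(U,V)=S/(I^\fix,\ I^\mv t)=S/(I,\ I^\mv t).
\end{equation}
The \emph{intrinsic blow-up} of \cite{KL} and \cite[\S2.2]{KLS} is
\[
U^\intr=\Proj R(U,V)_{\geq0}\ \subseteq\ \Proj S_{\geq0}=\Bl_{V^{G^0}}V.
\]
In words, one pulls back the equations of $U$ and divides the moving ones by the equation of the exceptional divisor.

The intrinsic blow-up of a classical stack of finite type with a good moduli space is glued from the stacks $[U^\intr/G]$, taken over strongly \'etale charts with $\dim G$ maximal, and from the open locus of smaller stabilizers \cite[\S4]{Sav}. The identifications between local models are induced by equivariant maps between the ambient smooth schemes, their slices, or their completions along the fixed loci. In particular, they come from maps of graded $\sO[s]$-algebras between the rings \eqref{eq:RUV}, possibly completed along the fixed locus.

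\subsection{The universal property}
Let $X$ be covered by $d$-charts, and put $\sR=\sR_{X^d/X}$.

\begin{definition}
A graded $\sO_X[s]$-algebra $\sQ$ is \emph{divisible} if $(\sQ/s)_0$ is fixed. Equivalently, on every $d$-chart the map $s\colon Q_1^\mv\to Q_0^\mv$ is an equivalence.
\end{definition}

\begin{proposition}\label{prop:universal}
The algebra $\sR$ is initial among divisible algebras, and $\pi_0\sR$ is initial among discrete divisible algebras.
\end{proposition}

\begin{proof}
The algebra $\sR$ is divisible since $(\sR/s)_0\simeq\sO_{X^d}$. If $\sQ$ is divisible, then
\[
\Map(\sR,\sQ)\simeq\Map(\sO_{X^d},(\sQ/s)_0)
\]
is contractible, because $\sO_{X^d}$ is the initial fixed algebra. Taking moving parts commutes with $\pi_0$, so $\pi_0\sR$ is also divisible. Finally, $\Map(\pi_0\sR,\sQ)\simeq\Map(\sR,\sQ)$ for discrete $\sQ$.
\end{proof}

\subsection{The comparison}
It remains to solve the discrete universal problem.

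\begin{theorem}\label{thm:comparison}
Let a reductive group $G$ act on an affine derived scheme $U$ with $U_\cl$ of finite type. For every embedding $U_\cl\subseteq V$ as above, there is a unique isomorphism of equivariant graded $\sO_{U_\cl}[s]$-algebras
\[
\pi_0\sR_{U^{G^0}/U}\simeq R(U_\cl,V).
\]
Consequently $(\Bl_{U^{G^0}}U)_\cl\simeq(U_\cl)^\intr$ as $G$-schemes over $U_\cl$.
\end{theorem}

\begin{proof}
Put $R=R(U_\cl,V)$ and $d=\dim G$. By Proposition~\ref{prop:universal} for $[U/G]$, we have to show that $R$ is the initial discrete divisible algebra.

We have $R_0=\sO_V/I$ and $R_1=(J/K)t$, where $K=IJ+\sO_VI^\mv$. The inclusions
\[
\sO_V^\mv\subseteq J\subseteq\sO_V\qquad\text{and}\qquad I^\mv\subseteq K\subseteq I
\]
give $J^\mv=\sO_V^\mv$ and $K^\mv=I^\mv$. So $s\colon R_1^\mv\to R_0^\mv$ is the identity of $\sO_V^\mv/I^\mv$, and $R$ is divisible.

Let $Q$ be a discrete divisible $\sO_U[s]$-algebra, and regard it as a divisible $\sO_V[s]$-algebra. The derived fixed locus of $V$ is smooth and classical by Lemma~\ref{lem:fixed}, so its extended Rees algebra is $S$ by Theorem~\ref{thm:rees}(3). Proposition~\ref{prop:universal} for $[V/G]$ therefore gives a unique map $S\to Q$. This map kills $I$. It thus sends $I^\mv t$ into the kernel of $s$ on $Q_1^\mv$, which is zero. Hence it factors uniquely through $R$.
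\end{proof}

\begin{corollary}\label{cor:comparison}
If $X_\cl$ is of finite type and has a good moduli space, then $(\Bl_{X^{\max}}X)_\cl$ is canonically isomorphic to the intrinsic blow-up of $X_\cl$.
\end{corollary}

\begin{proof}
Away from $X^{\max}$, both stacks map isomorphically to $X_\cl$. Over each chart, Theorems~\ref{thm:max} and~\ref{thm:comparison} identify $\pi_0\sR$ with $R(U_\cl,V)$. These identifications respect the gluing maps of \S\ref{subsec:review}, because there is only one map between two initial algebras.

This uniqueness persists after completion along the fixed locus. Indeed, two maps from $R(U_\cl,V)$ to a completed model $R'$ differ, on the generators $\sO_V^\mv t$, by an equivariant map into $\ker(s\colon R'_1\to R'_0)$. Before completion this kernel is fixed, hence killed by the ideal of the fixed locus, so completion does not change it. The difference is therefore zero.
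\end{proof}

\begin{example}[{cf.\ \cite[\S2]{KLS}}]
Let $\Gm$ act on $V=\Spec\CC[x,y]$ with weights $1$ and $-1$, and let $I=(xy)$. With $u=xt$ and $v=yt$ we get $R(U,V)=\CC[s,u,v]/(s^2uv)$. The element $suv$ has degree $1$ and is killed by $s$. Divisibility permits this because $suv$ is fixed. Removing all $s$-torsion gives the classical extended Rees algebra $\CC[s,u,v]/(uv)$, whose Proj is the blow-up used in \cite{ER}.
\end{example}

\section{Derived stabilizer reduction}\label{sec:reduction}

We now remove the unstable points and iterate. Throughout this section, $X_\cl$ is of finite type, $q\colon X_\cl\to Y$ is a good moduli space, and the largest dimension $d$ of a stabilizer is positive.

\subsection{Review of classical semistability}
In the notation of \S\ref{subsec:review}, the \emph{saturation} of $V^{G^0}$ is the preimage in $V$ of its image in $V\git G$. The unstable locus of $\Bl_{V^{G^0}}V$ is the strict transform of this saturation, and $(U^\intr)^\sst$ is the part of $U^\intr$ outside it. This open subscheme does not depend on $V$, and the stacks $[(U^\intr)^\sst/G]$ define the classical \emph{Kirwan blow-up} \cite[\S2]{KLS}, \cite[\S4]{Sav}. A point $x$ of $X$ is \emph{stable} if it has finite stabilizer and $q^{-1}(q(x))=\{x\}$.

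\subsection{Derived Kirwan blow-ups}
Put $X^\intr=\Bl_{X^d}X$ and $\sA=\pi_0\sR_{\geq0}$, so that $(X^\intr)_\cl=\Proj\sA$. By Theorem~\ref{thm:comparison}, the algebra $\sA$ is generated over $\sA_0=\sO_{X_\cl}$ by the coherent sheaf $\sA_1$.

\begin{definition}
The \emph{derived Kirwan blow-up} $\pi\colon\widehat X\to X$ is the open substack of $X^\intr$ on which some local section of $q_*\sA_n$, with $n>0$, does not vanish.
\end{definition}

Over a strongly \'etale chart $[U/G]$, this is the locus where some $G$-invariant of positive degree does not vanish. The definition makes sense for any upper bound $d$ on the stabilizer dimensions, and it returns $X$ if the bound is not attained.

\begin{theorem}\label{thm:kirwan}
The derived Kirwan blow-up has the following properties.
\begin{enumerate}
\item The stack $\widehat X_\cl$ is of finite type and has good moduli space $\widehat Y=\Proj q_*\sA$, which is proper over $Y$. If $X$ is locally of finite presentation, then so are $X^{\max}$, $X^\intr$ and $\widehat X$.
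\item Every stabilizer of $\widehat X$ has dimension less than $d$.
\item If $X'\to X$ is affine and strongly \'etale, then $\widehat X\times_XX'$ is the derived Kirwan blow-up of $X'$, formed with the same $d$.
\item The map $\pi$ is invertible over the complement of $q^{-1}(q(X^{\max}))$, and in particular over the stable locus.
\item The truncations of $X^\intr$ and $\widehat X$ are the intrinsic blow-up and the Kirwan blow-up of $X_\cl$. Thus $\widehat X=(X^\intr)^\sst$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (3) follows from \eqref{eq:basechange} and from base change for $\sR$ and for $q_*$. We may therefore check local statements on a strongly \'etale chart $[U/G]$ with $\dim G=d$. There we choose $V$ to be a representation of $G$, and we write $R=R(U_\cl,V)$.

\medskip
\noindent\textit{(1)} The map $\Proj\sA\to X_\cl$ is projective. The algebra $q_*\sA$ is of finite type by Hilbert's theorem on invariants, so $\widehat Y\to Y$ is proper. Hence $\widehat X_\cl$ and $\widehat Y$ are of finite type and have affine diagonal.

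To identify the good moduli space we argue as in \cite[Prop.~3.4]{ER}, and may assume that $Y$ is affine. Then $\widehat Y$ is covered by the schemes $\Spec(q_*\sA)_{(f)}$, for $f$ homogeneous of positive degree. The preimage of such a scheme in $\widehat X_\cl$ is $\Spec_{X_\cl}\sA_{(f)}$. This stack is affine over $X_\cl$, so its good moduli space is the spectrum of $q_*(\sA_{(f)})=(q_*\sA)_{(f)}$.

If $U$ is locally of finite presentation, then so is $Z=U^{G^0}$, by Lemma~\ref{lem:fixed}. By \eqref{eq:D}, the functor of points of $D_{Z/U}$ on $\CC[s]$-algebras is
\[
C\longmapsto U(C)\times_{U(C/s)}Z(C/s),
\]
and this preserves filtered colimits. So $D_{Z/U}$ is locally of finite presentation, as is the open substack $\Bl_ZU$ of $[D_{Z/U}/\Gm]$.

\medskip
\noindent\textit{(2)} A geometric point $z$ of $\Proj R_{\geq0}$ with $d$-dimensional stabilizer is fixed by $G^0$, which then acts on the line $\sO(1)|_z$ by a character $\chi$. The $R_0$-module $R_1$ is generated by $R_1^\mv$, so the equivariant evaluation map $R_1^\mv\to\sO(1)|_z$ is nonzero. Hence $\chi\neq1$. As $G^0$ is connected, $\chi^n\neq1$ for all $n>0$. Every invariant of positive degree therefore vanishes at $z$.

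\medskip
\noindent\textit{(4)} Let $u\in U_\cl$ lie outside the saturation of the fixed locus. Then the ideal $sR_1\subseteq R_0$ of the fixed locus contains a $G$-invariant $f$ with $f(u)\neq0$. By reductivity, $f=sg$ for some $g\in R_1^G$. Where $f$ is invertible, the blow-up is an isomorphism and $g$ is a unit of degree $1$, so no point is removed. Stable points lie outside the saturation because $d>0$.

\medskip
\noindent\textit{(5)} In view of Corollary~\ref{cor:comparison}, only the open substacks need to be compared. The map $S^G\to R^G$ is surjective and $S^{G^0}$ is integral over $S^G$. So it suffices to show that the unstable locus of $\Bl_{V^{G^0}}V$ is the common zero set of the spaces $S_n^{G^0}$ with $n>0$.

Write $V=V^\fix\times V^\mv$. Points of the blow-up are triples $(v,x,\ell)$, where $v\in V^\fix$, $\ell$ is a line in $V^\mv$, and $x\in\ell$. Let $N\subseteq V^\mv$ be the cone cut out by the $G^0$-invariant forms of positive degree. The saturation of $V^\fix$ is $V^\fix\times N$, and its strict transform is the set of triples with $\ell\subseteq N$.

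On the other hand, $S_n^{G^0}$ is generated over $\sO_{V^\fix}$ by the elements $ht^n=s^{k-n}\cdot ht^k$, where $h$ is a $G^0$-invariant form on $V^\mv$ of degree $k\geq n$. The element $ht^k\in S_k^{G^0}$ vanishes at $(v,x,\ell)$ exactly when $h$ vanishes on $\ell$. So the common zero set is also given by $\ell\subseteq N$.
\end{proof}

\subsection{The reduction procedure}
By Theorem~\ref{thm:kirwan}(1), the construction can be applied again to $\widehat X$ as long as some stabilizer has positive dimension.

\begin{corollary}\label{cor:reduction}
The sequence $X_0=X$, $X_{i+1}=\widehat{X_i}$ reaches a derived Deligne--Mumford stack $\widetilde X$, possibly empty, after at most $d$ steps. Its truncation is the intrinsic stabilizer reduction of $X_\cl$ and has a good moduli space which is proper over $Y$. If $X$ is locally of finite presentation, then so is $\widetilde X$.
\end{corollary}

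\begin{proof}
By Theorem~\ref{thm:kirwan}(2), all stabilizers are finite after at most $d$ steps. In characteristic zero, such a stack is Deligne--Mumford. By Theorem~\ref{thm:kirwan}(5), the truncated sequence is the sequence of classical Kirwan blow-ups that defines the intrinsic stabilizer reduction. The other claims follow from Theorem~\ref{thm:kirwan}(1).
\end{proof}

\section{Smooth and quasi-smooth stacks}\label{sec:qs}

We end with two properties that are inherited by the reduction. The assumptions of \S\ref{sec:reduction} remain in force.

\begin{theorem}\label{thm:qs}
If $X$ is quasi-smooth, then so are $X^{\max}$, $X^\intr$, $\widehat X$ and $\widetilde X$. If $X$ is smooth, then these stacks are smooth and classical, and $\widetilde X$ is the result of Kirwan's procedure.
\end{theorem}

\begin{proof}
It is enough to treat one blow-up on a $d$-chart $[U/G]$. Put $Z=U^{G^0}$ and $D=D_{Z/U}$. By Lemma~\ref{lem:fixed}(2), the complexes $\BL_Z$ and $\BL_{Z/U}[-1]$ are the fixed and the moving summand of $\BL_U|_Z$.

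If $U$ is quasi-smooth, both summands have Tor-amplitude in $[0,1]$. By Theorem~\ref{thm:rees}(2), each closed fiber of $D\to\bA^1$ is either $U$ or $\Spec\LSym_{\sO_Z}(\BL_{Z/U}[-1])$, and so is quasi-smooth. The complex $\BL_{D/\bA^1}$ is perfect by the proof of Theorem~\ref{thm:kirwan}(1), so its Tor-amplitude can be computed at closed points. Hence $D$ is quasi-smooth, and so is $\Bl_ZU\subseteq[D/\Gm]$.

If $U$ is smooth, then so is $Z$, and $\Bl_ZU$ is the ordinary blow-up by Theorem~\ref{thm:rees}(3). By Theorem~\ref{thm:kirwan}(5), the points that we remove from it are Kirwan's unstable points.
\end{proof}

In the quasi-smooth case, the map $\BL_{\widetilde X}|_{\widetilde X_\cl}\to\BL_{\widetilde X_\cl}$ is therefore a perfect obstruction theory. It gives $\widetilde X_\cl$ a virtual fundamental class and a virtual structure sheaf \cite{BF,Lee}.

\end{document}
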